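# Exact spectra and the true cost of sampled tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampled tensor networks have been proposed as a way around the entanglement barrier. The amplitudes of a time-evolved state are contracted along space and compressed through temporal reduced transition matrices (RTMs), at a cost argued to be polynomial in the time $T$. Here we replace this heuristic with exact results, and find that *the polynomial scaling does not hold in general*. We first express the singular values of an RTM as the Schmidt coefficients of an explicit spatial state. For the transverse-field Ising chain, we then prove that the RTMs of typical sampled bit strings require bond dimension $e^{\Theta(T)}$, even in chains much longer than the light cone. For the chaotic Ising chain and for generic qubit chains, the RTM spectrum converges to an ordinary spatial entanglement spectrum. For Haar-random circuits, the mean-square error of a truncation *equals* its discarded weight, and the required bond dimension is again exponential. In deep circuits the generalized Rényi-2 entropy nevertheless stays bounded, so it does not measure the cost.

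## I. Introduction

The classical simulation of many-body dynamics sets the bar that quantum simulators have to clear. In one dimension the standard tools are tensor networks, and in particular matrix product states (MPS) [1]. They are limited by the linear growth of entanglement after a quench [2], which makes their bond dimension exponential in time.

One can also contract the space-time network along space, encoding its two halves as *temporal* MPS (tMPS) [3,4]. In chaotic systems each half can be strongly entangled [5,6]. Only their overlap is needed, however, which suggests compressing them jointly through their reduced transition matrix (RTM) [4,7].

Carignano, Lami, De Nardis and Tagliacozzo [8] applied this idea to wave function amplitudes and combined it with Monte Carlo sampling. Numerical data and field-theory arguments indicated that the generalized temporal entropies, built from the *eigenvalues* of the RTM, grow at most logarithmically under Hamiltonian evolution. They conjectured that these entropies control the cost, and concluded that local observables can be computed in polynomial time.

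Grassi *et al.* [9] have since reported growth consistent with subexponential scaling also for chaotic circuits, including Haar-random ones, and left rigorous error control open. For the folded network of a local observable, Li *et al.* [10] bounded the truncation error in trace norm and proved a logarithmic entropy bound for random dual-unitary circuits; see also Ref. [11]. On the other side, some engineered chains perform universal quantum computation [12]. This obstruction is conditional on complexity assumptions, and it does not address the models that are actually simulated.

In this work we determine the *singular values* of the RTM of an amplitude, which are what the truncation acts on. We obtain unconditional exponential lower bounds for typical sampled strings, both for the integrable Ising Hamiltonian of Ref. [8] and for the Haar circuits of Ref. [9]. For the circuits we also obtain an exact formula for the truncation error. For non-integrable static Hamiltonians we reduce the problem to the ordinary entanglement barrier.

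### A. Setup and reduced transition matrices

We consider an open chain of $N$ qudits of dimension $d$, prepared in a bit string $|\boldsymbol y\rangle$. A vertical cut splits the chain into parts $A$ and $B$, and writes an amplitude as an overlap of temporal states,

$$\psi(\boldsymbol x)=\langle\boldsymbol x|U(T,0)|\boldsymbol y\rangle=\langle L|R\rangle .$$

The sampler visits strings with the Born probability $p(\boldsymbol x)=|\psi(\boldsymbol x)|^2$. We fix an intermediate time $t$, set $s=T-t$, and contract the temporal legs later than $t$:

$$M=\mathrm{tr}_{T-t}|R\rangle\langle L|,\qquad \mathrm{tr}\,M=\psi(\boldsymbol x).$$

The normalized RTM is $\tau=M/\psi(\boldsymbol x)$. From the singular values $\sigma_1\ge\sigma_2\ge\dots$ of $M$ we define the weights and the discarded weight,

$$w_k=\frac{\sigma_k^2}{\sum_j\sigma_j^2},\qquad \varepsilon_\chi=\sum_{k>\chi}w_k .$$

Two tMPS of bond dimension $\chi$ produce a matrix $\tilde M$ of rank at most $\chi$. By the Eckart–Young theorem, in Frobenius norm,

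$$\frac{\|M-\tilde M\|_F^2}{\|M\|_F^2}\ge\varepsilon_\chi\ge1-\chi w_1. \tag{1}$$

An exponentially small $w_1$ thus excludes *every* approximation of the RTM with polynomial bond dimension, however it is found. It also forces the singular-value entropies of Refs. [9,10] to be extensive.

Singular values depend on how the temporal legs are defined, and we use the standard choices. For circuits, the legs are the wires of one site. For a nearest-neighbour qubit Hamiltonian, we choose local bases in which the coupling across the cut reads $\sum_aJ_aP_a\otimes P_a$, with Pauli matrices $P_a$. Its Trotter gate is $\sum_{\mu=0}^3c_\mu P_\mu\otimes P_\mu$, and we assign $\sqrt{c_\mu}P_\mu$ to each side. We then take the limit $\mathrm dT\to0$.

### B. Organization of the manuscript

In Sect. II we derive the spectrum of the RTM. In Sect. III we apply it to the Ising chain, to generic Hamiltonians and to random circuits. The longer proofs are given in Appendices A and B.

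## II. Exact spectrum of the transition matrices

The legs earlier than $t$, collected in an index $\mu$, decompose the evolved state as

$$|\psi(t)\rangle=\sum_\mu|l_\mu\rangle_A|r_\mu\rangle_B .$$

They define two normalized density matrices, $\rho_L\propto\sum_\mu|l_\mu\rangle\langle l_\mu|$ and $\rho_R\propto\sum_\mu|r_\mu\rangle\langle r_\mu|$, which do not depend on $\boldsymbol x$. We write $\rho=\rho_L\otimes\rho_R$, and we denote the backward-evolved string by $|\phi_{\boldsymbol x}\rangle=U(T,t)^\dagger|\boldsymbol x\rangle$.

**Result 1.** *The weights $w_k$ are the squared Schmidt coefficients, across $A|B$, of*

$$|\Theta_{\boldsymbol x}\rangle=\frac{\rho^{1/2}|\phi_{\boldsymbol x}\rangle}{\sqrt{q(\boldsymbol x)}},\qquad q(\boldsymbol x)=\langle\phi_{\boldsymbol x}|\rho|\phi_{\boldsymbol x}\rangle. \tag{2}$$

*The nonzero eigenvalues of $M$ are those of $\mathrm{tr}_B|\psi(t)\rangle\langle\phi_{\boldsymbol x}|$.*

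To see this, let $\mathsf L$ and $\mathsf R$ be the matrices with columns $l_\mu$ and $r_\mu$. Let $\Phi$ and $\Psi=\mathsf L\mathsf R^T$ be the coefficient matrices of $\phi_{\boldsymbol x}$ and $\psi(t)$. Contracting the later legs rebuilds $U(T,t)$, so

$$M=\mathsf R^T\Phi^\dagger\mathsf L .$$

By polar decomposition, $M^\dagger$ has the same nonzero singular values as $(\mathsf L\mathsf L^\dagger)^{1/2}\Phi\,[(\mathsf R\mathsf R^\dagger)^{1/2}]^T$. This is the first statement. A cyclic permutation turns $M$ into $\Psi\Phi^\dagger$, which gives the second. The latter identifies generalized temporal entropies with spatial pseudo-entropies [13], in line with the replica construction of Ref. [14].

For a Hamiltonian, each Trotter step applies to $\rho_L$ the evolution within $A$ and a Pauli channel with weights proportional to $|c_\mu|$. Since $c_a=-iJ_a\mathrm dT+O(\mathrm dT^2)$, we find

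$$\partial_t\rho_L=-i[H_A,\rho_L]+\sum_a|J_a|\,(P_a\rho_LP_a-\rho_L), \tag{3}$$

where $P_a$ acts on the site next to the cut. The same holds for $\rho_R$. This evolution of a single temporal state goes back to Hastings and Mahajan [4], and its circuit analogue is the edge decoherence of Ref. [5].

Equation (2) has an operational meaning. Each half of the chain is coupled to its own bath for a time $t$. The halves are then joined, evolved for a time $s$, and measured, giving $\boldsymbol x$ with probability $q(\boldsymbol x)$. *The RTM spectrum is the entanglement that this measurement induces between the two baths.* Measurement-induced entanglement was previously used to bound boundary-MPS methods for two-dimensional shallow circuits [15].

## III. Exponential growth of the bond dimension

### A. Transition matrices in the Ising chain

We start from the Hamiltonian of Ref. [8],

$$H=\sum_j\left(X_jX_{j+1}+h_zZ_j+h_xX_j\right), \tag{4}$$

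cut at the centre of the chain.

**Result 2.** *Let $h_x=0$ and $h_z\ne0$. There are positive constants $\alpha,\lambda_0,c$, depending only on $h_z$, such that the following holds for every fixed $\lambda\ge\lambda_0$. Let $t\to\infty$ with $N$ even and $N/t\to\lambda$. Draw $\boldsymbol y$ uniformly, and draw $\boldsymbol x$ from the Born distribution at time $T$. Then, for all $T\in[\alpha t,2\alpha t]$ outside a set of measure $o(t)$,*

$$w_1\le e^{-cT}\qquad\text{with probability }1-o(1). \tag{5}$$

The rank of $M$ is at most $2^{N/2}$. By Eq. (1), the bond dimension needed to reach any fixed discarded weight below one is therefore $e^{\Theta(T)}$.

The result includes the critical point. Since $\lambda$ is arbitrarily large, it is not caused by reflections at the ends of the chain. Tracing out the earlier legs instead does not help, because $H$ is real and the joint law of $(\boldsymbol x,\boldsymbol y)$ is symmetric.

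The mechanism is entanglement swapping. Each bath emits quasiparticles into its half of the chain, and the initial state emits pairs whose members end up on opposite sides of the cut. Measuring a site projects jointly on a bath quasiparticle and on one member of a pair. Two such measurements entangle the baths, and this happens a number of times proportional to $T$. Appendix A makes this precise, and shows that the conclusion carries over from $q$ to the Born distribution.

### B. Generic Hamiltonians

For interacting chains we can compare the RTM directly with a conventional MPS. Let $w_k^\phi$ be the squared Schmidt coefficients of $e^{iHs}|\boldsymbol x\rangle$, and let $\kappa(t)$ be the ratio of the largest to the smallest eigenvalue of $\rho$.

**Result 3.** *For every $\boldsymbol x$, $\boldsymbol y$, $s$ and $k$, whenever $\kappa(t)$ is finite,*

$$\kappa(t)^{-1}w_k^\phi\le w_k\le\kappa(t)\,w_k^\phi. \tag{6}$$

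*At fixed $N$, $\kappa(t)$ decreases to one for the chain (4) with $h_z\neq0$ and any $h_x$. It does so also for every nearest-neighbour qubit chain whose three couplings $J_a$ are nonzero on every bond.*

Multiplying by $\rho_L^{1/2}\otimes\rho_R^{1/2}$ rescales each squared Schmidt coefficient by a factor between the extreme eigenvalues of $\rho$. The normalization $q$ lies in the same interval, which gives Eq. (6). The evolution (3) is positive and unital, so $\kappa$ cannot increase.

It remains to identify the non-decaying modes of Eq. (3). Its dissipator is a negative semidefinite superoperator. An eigenoperator $E$ with purely imaginary eigenvalue must therefore commute with the jump operators, and satisfy $[H_A,E]\propto E$. The operators commuting with $E$ then form an algebra closed under commutation with $H_A$.

For the chain (4), number the sites from the cut. The algebra contains $X_1$, hence $[H_A,X_1]\propto Y_1$, hence all operators on site 1. From $[H_A,Z_1]$ it contains $X_2$, and by induction it contains every operator on $A$. If all $J_a\neq0$, the commutators of the operators on one site likewise yield all operators on the next. In both cases $E\propto\mathbb 1$, so $\rho_L$ and $\rho_R$ become maximally mixed.

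Thus, *once the dephased halves have relaxed, truncating the RTM is as hard as truncating the MPS of an evolved bit string*. This covers the chaotic point $h_z=-1.05$, $h_x=0.5$ of Ref. [8], and almost every choice of two-site couplings. Suppose that $\kappa\le2$ is reached in a time polynomial in $N$, and that bit strings need MPS bond dimension $e^{\Omega(N)}$ after a polynomial time. Then the RTM needs superpolynomial bond dimension. Both properties are expected in chaotic chains, but we do not prove them.

### C. Random circuits and generalized entropies

For chaotic circuits no such assumption is needed. Consider $T$ brickwork layers of independent Haar gates, with $t,s\ge2$. We cut along the wires of a site that has at least $\ell$ sites on each side, and define

$$\omega=\frac{2d}{d^2+1}<1,\qquad m=\min(t-1,\,s-1,\,\ell).$$

Let $\psi_\chi(\boldsymbol x)$ be the trace of $M$ after keeping its $\chi$ largest singular values. This is one truncation, performed with exact environments and optimized separately for each $\boldsymbol x$.

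**Result 4.** *Averaging over the gates,*

$$\mathbb E\sum_{\boldsymbol x}|\psi(\boldsymbol x)-\psi_\chi(\boldsymbol x)|^2=\mathbb E\sum_{\boldsymbol x}p(\boldsymbol x)\,\varepsilon_\chi(\boldsymbol x), \tag{7}$$

$$\mathbb E\sum_{\boldsymbol x}|\psi_\chi(\boldsymbol x)|^2=1-\mathbb E\sum_{\boldsymbol x}p(\boldsymbol x)\,\varepsilon_\chi(\boldsymbol x)\le2\sqrt{N\chi\,\omega^{m}}. \tag{8}$$

Equation (7) is an equality, in contrast with a trace-norm bound. It shows that the discarded weight, averaged over the sampled strings, is the actual error of the wave function.

Now take $t=T/2\le\ell$. By Eq. (8), the smallest bond dimension that keeps this error below $1/2$ obeys

$$\frac1{16N}\left(\frac{d^2+1}{2d}\right)^{T/2-1}\le\chi\le d^{\,T/2}, \tag{9}$$

where the upper bound counts the open wires. A conventional MPS has average purity $\omega^{T+O(1)}$ [16] and rank $d^{\,T+O(1)}$. At large $d$, with $N$ polynomial in $T$, *transverse contraction therefore halves the exponent of the entanglement barrier, but does not remove it*. For qubits our lower bound grows as $(5/4)^{T/2}$, which is slow on numerically accessible depths.

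Reference [9] selects singular vectors by their contribution to the amplitude, rather than by $\sigma_k$. Equation (1) applies to this rule for every $d$. For $d\ge5$, Appendix B shows in addition that *any* selection of polynomially many singular vectors yields an exponentially small wave function.

Finally, we examine the generalized Rényi-2 entropy, $\mathrm{Re}\,S_2=-\log|\mathrm{tr}\,\tau^2|$. This is the diagnostic applied to the Monte Carlo strings in Ref. [8].

**Result 5.** *For a central cut, let $N\to\infty$ with $t/N\to\infty$ and $s/N\to\infty$. Then $\mathrm{Re}\,S_2$ is bounded in probability, both for fixed and for Born-distributed $\boldsymbol x$.*

Here the entropy is even smaller than logarithmic, while Eq. (8) requires $\chi=e^{\Omega(N)}$. The complex eigenvalues cancel in $\mathrm{tr}\,M^2$ and in $(\mathrm{tr}\,M)^2$ to the same degree, so their ratio does not reveal how many there are. A related mismatch between pseudo-entropies and singular-value entropies was observed for Haar-random states in Ref. [17].

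## IV. Conclusions

We have derived the singular spectrum of the transition matrices behind sampled tensor networks. For typical strings, their compression requires exponential bond dimension in the transverse-field Ising chain and in Haar-random circuits. For the circuits we have also determined the truncation error exactly, and shown that a small generalized Rényi-2 entropy does not imply a small cost.

These results concern RTM compression with the standard temporal legs. They are not lower bounds on all classical algorithms, and the integrable chain is of course solvable by Pfaffians. They do not contradict the logarithmic scaling of translation-invariant Loschmidt echoes [18], and they do not apply to the folded networks of Refs. [10,11].

Two questions remain open. The first is an unconditional exponential bound for a non-integrable static Hamiltonian, which Result 3 reduces to relaxation and entanglement growth. The second is the extension of Eq. (7) from one truncation to a full sweep.

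## Appendix A: Transition matrices for free fermions

Here we prove Result 2. The positive constants $c_i$ depend only on $h_z$.

### 1. Gaussian description

We use standard properties of fermionic Gaussian states [19]. After a Jordan–Wigner transformation,

$$H=-i\sum_ab_a\gamma_a\gamma_{a+1},$$

with $b_a=h_z$ for odd $a$ and $b_a=1$ for even $a$. The Majorana operators evolve with $O_{t'}=e^{Kt'}$, where $(Ku)_a=2(b_{a-1}u_{a-1}-b_au_{a+1})$.

Covariance matrices are $\Gamma_{ab}=-\frac i2\langle[\gamma_a,\gamma_b]\rangle$. Site indices $j,k,l$ are counted from the cut and label $2\times2$ blocks. A string with $y_j=\pm1$ has covariance $\Gamma_{\boldsymbol y}=\bigoplus_jy_jJ$, where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

Let $e_-$ and $e_+$ be the unit vectors of the two Majoranas adjacent to the cut. The states $\rho_L$ and $\rho_R$ commute with parity. On them, conjugation by $X$ in Eq. (3) equals conjugation by the corresponding Majorana, which damps every monomial containing it at rate 2. Hence $\rho$ is Gaussian, with

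$$\Gamma_\rho=D_t\Gamma_{\boldsymbol y}D_t^T,\qquad D_t=e^{\tilde Kt},$$

$$\tilde K=K-2(e_+e_-^T-e_-e_+^T)-2(e_-e_-^T+e_+e_+^T).$$

A solution of $\dot u=\tilde Ku$ that keeps its norm must vanish on $e_\pm$. It then vanishes everywhere, since all $b_a\ne0$. So $\|D_t\|<1$, and $\rho$ is invertible.

The state $\Theta_{\boldsymbol x}$ is thus a pure Gaussian state for every $\boldsymbol x$. We call its covariance $\Gamma^{\boldsymbol x}$ and define

$$F(\boldsymbol x)=\|\Gamma^{\boldsymbol x}_{AB}\|_F^2 .$$

If $\pm i\nu_n$ are the eigenvalues of $\Gamma^{\boldsymbol x}_{AA}$, with $0\le\nu_n\le1$, then $F=2\sum_n(1-\nu_n^2)$. Therefore

$$w_1=\prod_n\frac{1+\nu_n}2\le e^{-F/8}. \tag{A1}$$

Suppose that two strings differ at one site. The $N$-dimensional spaces of linear operators annihilating the two states $\phi_{\boldsymbol x}$ then share $N-1$ dimensions. Conjugation by $\rho^{1/2}$ preserves this property. The orthogonal projector on the annihilator space is $(1\pm i\Gamma)/2$, so the two matrices $\Gamma^{\boldsymbol x}$ differ by at most 4 in trace norm. It follows that *one bit flip changes $F$ by at most 8*.

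Finally, $q$ and $p$ are the outcome distributions of Gaussian states with covariance $W\Gamma_{\boldsymbol y}W^T$. For $q$ we have $W=O_sD_t$, and for $p$ we have $W=O_sO_t$.

### 2. Free propagation

Set $z=e^{-ik}-h_z$. The dispersion is $\epsilon(k)=2|z|$, and the maximal group velocity is $v=2\min(1,|h_z|)$.

Since $K$ and $\tilde K$ are bounded and tridiagonal, there is a $v_0\ge1$ such that the entries of $O_{t'}$ and $D_{t'}$ are $O(e^{-n})$ at distance $n\ge v_0|t'|$. We fix $\alpha\geq2$ with $(3v_0+2)/(\alpha-1)<v/2$, and we set $\lambda_0=20v_0\alpha$. Up to exponentially small errors, a wave then sees at most one end of the chain during a time $2\alpha t$. It sees neither end if it starts within $3v_0t$ of the cut.

We need two facts.

**(i) Dispersion.** *For every $\delta>0$ there are $t_0$ and $n_0$ such that, for large $t$, $|(O_{t'})_{ab}|\le\delta$ whenever $t_0\le|t'|\le2\alpha t$ and $a,b$ are farther than $n_0$ from the ends.*

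It suffices to treat a half-line, with sites counted from its end. There $-K^2$ is a uniform Dirichlet matrix on the even Majoranas. The eigenfunctions of $K$ have components proportional to $\sin kj$ on even Majoranas and to $\mathrm{Im}(e^{ikj}z/|z|)$ on odd ones. There is also one exponentially localized zero mode if $|h_z|<1$.

Apart from this mode, each entry is a bounded number of integrals $\int_0^\pi e^{ikn\pm i\epsilon t'}\varphi(k)\,dk$. The functions $\varphi$ belong to a fixed finite set, and are bounded and smooth on $(0,\pi)$. We remove small neighbourhoods of the endpoints and of the finitely many zeros of $\epsilon''$. Van der Corput's lemma then shows that these integrals tend to zero uniformly in $n$.

**(ii) Ballistic spreading.** *Let $\xi$ be a real unit vector on one site of the infinite chain. Under the weights $(O_{\pm t'}\xi)_a^2$, the displacement divided by $t'$ converges to a law without atoms. This law gives each subinterval of $(-v/2,v/2)$ a mass bounded below in terms of its length, uniformly in $\xi$.*

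This is the usual weak limit of a quantum walk [20]. By dominated convergence in momentum space, the characteristic function tends to

$$\sum_\pm\int\frac{dk}{2\pi}\,e^{\pm i\zeta\epsilon'(k)}\,\|\Pi_\pm(k)\xi\|^2,$$

where $\Pi_\pm$ are the band projectors. For real $\xi$ we have $\|\Pi_\pm\xi\|^2\ge\frac12(1-|\mathrm{Im}\,z|/|z|)$, which vanishes at no more than two momenta. The convergence is uniform over intervals and over $\xi$, since the limit has no atoms and the weights are quadratic forms in two variables.

### 3. Both outcome distributions are close to uniform

For a covariance matrix $G$, define $\Delta(G)=\sum_{j,k}\|G_{jk}\|_F^4$. We first show that $\Delta=o(N)$ for both $q$ and $p$.

Let $\beta_{jl}=\|W_{jl}\|_F^2$, whose row and column sums are at most 2. We apply the fourth-moment bound for random signs to $G_{jk}=\sum_ly_lW_{jl}JW_{kl}^T$, and obtain

$$\mathbb E_{\boldsymbol y}\Delta\le3\|\beta\beta^T\|_F^2\le12\|\beta\|_F^2\le48\sum_{a,b}W_{ab}^4. \tag{A2}$$

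Each column of $W$ has the form $O_sg$, with $\|g\|\le1$ and $g$ independent of $s$. Fix $\eta>0$ and apply (i) with $\delta=\eta^2/2$. Suppose that $|(O_{s_i}g)_{a_i}|\ge\eta$ at $n$ times $s_i$ separated by at least $t_0$, with all $a_i$ farther than $n_0$ from the ends. Pairing $g$ with $\sum_i\pm O_{s_i}^Te_{a_i}$ gives

$$n\eta\le\sqrt{n+n^2\delta},$$

so $n\le2/\eta^2$. Such times $s$ therefore form a set of measure at most $4t_0/\eta^2$.

At all other times, the column contributes at most $\eta^2$ to $\sum W_{ab}^4$, apart from the rows near the ends. Those rows contribute $O(n_0)$ in total. Hence the average of Eq. (A2) over $T\in[\alpha t,2\alpha t]$ is $o(N)$. By Markov's inequality, outside a set of times of measure $o(t)$, both covariances have $\Delta=o(N)$ with probability $1-o(1)$ over $\boldsymbol y$.

**Coupling lemma.** *If $\Delta(G)=o(N)$, the outcomes of the Gaussian state with covariance $G$ can be coupled to a uniform string with expected Hamming distance $o(N)$.*

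The proof conditions on sites in random order, as in correlation rounding [21]. Fix $r<1$ and flip each outcome independently with probability $(1-r)/2$. Since the moments of the outcomes are Pfaffians, this replaces $G$ by $rG$. Every conditional mean of an outcome is now at most $r$ in modulus.

We measure the sites in uniformly random order. Let the current covariance have $G_{ll}=\mu J$. The outcome $x$ at site $l$ has probability $(1+x\mu)/2$, and it changes the remaining blocks by [19]

$$\delta G_{jk}=\pm\frac{x}{1+x\mu}\,G_{jl}JG_{lk}.$$

This increment has zero mean. With $B_{jk}=\|G_{jk}\|_F^2$, it obeys $\|\delta G_{jk}\|_F^2\le(1-r)^{-2}B_{jl}B_{lk}$. For any vector $g$ and any centred random vector $\delta g$,

$$\mathbb E\|g+\delta g\|^4\le\|g\|^4+8\|g\|^2\,\mathbb E\|\delta g\|^2+3\,\mathbb E\|\delta g\|^4 .$$

The matrix $B$ is symmetric with row sums at most 2. Therefore $\mathrm{tr}B^3\le2\Delta$ and $\sum_l(\sum_jB_{jl}^2)^2\le4\Delta$. Let $\Delta_n$ be the value of $\Delta$ on the $n$ unmeasured sites. Averaging over $l$ gives

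$$\mathbb E\Delta_{n-1}\le\left(1+\frac{28}{(1-r)^4\,n}\right)\mathbb E\Delta_n .$$

For fixed $\theta>0$, we conclude that $\mathbb E\Delta_n=o(N)$ uniformly for $n\ge\theta N$. The next bias then satisfies $\mathbb E\mu^4\le\mathbb E\Delta_n/n=o(1)$. We couple each outcome to a fresh fair coin, with mismatch probability $|\mu|/2$. The total expected distance is at most $(1-r)N/2+\theta N+o(N)$. Letting $r\to1$ and $\theta\to0$ proves the lemma.

### 4. Entanglement swapping

From now on $W=O_sD_t$ and $G=W\Gamma_{\boldsymbol y}W^T$. We bound $\mathbb E_qF$ by correlating the post-measurement state with functions of the outcomes, in the spirit of Ref. [22].

Let $\xi_j=x_j-\mathbb E_qx_j$ be the centred outcomes. By Eq. (2), for any operator $\mathcal O$ and any function $g$,

$$\mathbb E_q\big[g(\boldsymbol x)\langle\Theta_{\boldsymbol x}|\mathcal O|\Theta_{\boldsymbol x}\rangle\big]=\mathrm{tr}\big[\rho^{1/2}\mathcal O\rho^{1/2}\,e^{iHs}g(Z)e^{-iHs}\big]. \tag{A3}$$

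Wick's theorem applies to this trace, because $\rho^{-1/2}\gamma_a\rho^{1/2}$ is linear in the Majoranas. In the normal modes of $\rho$ one finds

$$\mathrm{tr}(\rho^{1/2}\gamma_a\rho^{1/2}\gamma_b)=C_{ab},\qquad C=(1-\Gamma_\rho\Gamma_\rho^T)^{1/2}.$$

Let $u_j^A$ be the two columns of $P_ACO_s^T$ at site $j$, where $P_A$ projects on $A$. Set $Q^A_{jk}=(u_j^A)^Tu_k^A$, and define $u^B_j$ and $Q^B$ in the same way. We have $0\le Q^A,Q^B\le1$.

Since $\rho$ has no correlations between $A$ and $B$, Eq. (A3) gives $\mathbb E_q\Gamma_{AB}^{\boldsymbol x}=0$. For $j\ne k$, it also gives

$$\mathbb E_q[\xi_j\xi_k\,\Gamma^{\boldsymbol x}_{AB}]=\pm d_{jk}\pm d_{kj},\qquad d_{jk}=u_j^A\,JG_{jk}J\,(u_k^B)^T. \tag{A4}$$

Indeed, centring removes all contractions within one site. The Majorana from $A$ must then attach to one of the sites $j,k$, and the Majorana from $B$ to the other.

Next we claim that, for real coefficients $g_{jk}$,

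$$\mathrm{Var}_q\sum_{j<k}g_{jk}\xi_j\xi_k\le24\sum_{j<k}g_{jk}^2. \tag{A5}$$

In a Gaussian state, Wick-ordered monomials of different degree are orthogonal. In degree $n$ their Gram matrix is $\wedge^n(1+iG)$, of norm at most $2^n$. The operator $\xi_j\xi_k$ is the sum of one quartic Wick monomial, a quadratic term with coefficients $\pm iJG_{jk}J$, and a constant. Different pairs involve different monomials, and $\|G_{jk}\|_F^2\le2$. This gives Eq. (A5), with $24=16+4\cdot2$.

By Cauchy–Schwarz, Eq. (A5) implies $\sum_{j<k}(\mathbb E_q[f\xi_j\xi_k])^2\le24\,\mathbb E_qf^2$ for any centred real $f$. We apply this to each entry of $\Gamma^{\boldsymbol x}_{AB}$.

The cross terms in Eq. (A4) obey $|\langle d_{jk},d_{kj}\rangle|\le\|Q^A_{jk}\|_F\|G_{jk}\|_F^2$. Their sum is at most $\sqrt{N\Delta}=o(N)$. Hence, for any sets of sites $I_0\subset A$ and $I_0'\subset B$,

$$24\,\mathbb E_qF\ge\sum_{j\in I_0,\,k\in I_0'}\lambda_{\min}(Q^A_{jj})\,\lambda_{\min}(Q^B_{kk})\,\|G_{jk}\|_F^2-o(N). \tag{A6}$$

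We estimate these factors on the windows $I=[-2t,-t]$ and $I'=[t,2t]$.

*Pairs from the initial state.* Let $\mathcal P=\sum_{j\in I,k\in I'}\|G_{jk}\|_F^2$. Then

$$\mathbb E_{\boldsymbol y}\mathcal P=\sum_l\mathrm{tr}\big(N^l_I\,J\,N^l_{I'}J^T\big),\qquad N^l_I=\sum_{j\in I}W_{jl}^TW_{jl},$$

and every term is non-negative. A wave from a source $l\in[2v_0t,3v_0t]$ does not reach the cut before time $t$. By Duhamel's formula, its columns of $W$ agree with those of $O_T$ up to exponentially small errors.

Seen from such a source, both windows correspond to velocity intervals in $(-v/2,v/2)$ of length at least $1/(2\alpha)$. By (ii), $N^l_I$ and $N^l_{I'}$ are bounded below by a positive constant. Thus $\mathbb E_{\boldsymbol y}\mathcal P\ge2c_1t$.

Flipping one $y_l$ changes $G$ by at most 4 in trace norm, and so changes $\mathcal P$ by at most 8. McDiarmid's inequality [23] gives $\mathcal P\ge c_1t$ with probability $1-o(1)$.

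*Emission from the baths.* Let $\xi$ be a real unit vector at a site $j\in I$. Define the free and the damped backward waves,

$$f(t')=O_{t'}^T\xi,\qquad u(t')=D_{t'}^TP_Af(s),$$

with components $f_\pm$ and $u_\pm$ along $e_\pm$. Since $C^2\ge1-D_tD_t^T$,

$$\xi^TQ^A_{jj}\xi\ge\|u(0)\|^2-\|u(t)\|^2=4\int_0^tu_-^2\,dt'. \tag{A7}$$

The velocities between $|j|/T$ and $|j|/s$ form an interval in $(0,v/2)$ of length at least $1/(4\alpha^2)$. By (ii), the free wave therefore carries a fixed weight out of $A$:

$$\|P_Af(s)\|^2-\|P_Af(T)\|^2\ge c_2 .$$

The equations of motion give

$$\partial_{t'}\langle f(s+t'),u(t')\rangle=2u_-(f_+-f_-).$$

We integrate this identity and use $\langle f(T),u(t)\rangle\le\|P_Af(T)\|\,\|P_Af(s)\|$. The result is

$$\frac{c_2}2\le2\,\|u_-\|_{L^2(0,t)}\,\|f_+-f_-\|_{L^2(s,T)}. \tag{A8}$$

By orthogonality of $O_{t'}$, the sum of $\int_s^T(f_-^2+f_+^2)\,dt'$ over all basis vectors $\xi$ equals $2t$. Hence all but $\theta t$ sites satisfy $\|f_+-f_-\|^2_{L^2}\le4/\theta$ for every unit $\xi$ on that site. At the non-exceptional sites of $I$, Eqs. (A7) and (A8) give

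$$\lambda_{\min}(Q^A_{jj})\ge c_2^2\theta/16 .$$

The same argument applies to $Q^B$ on $I'$.

We take $\theta=c_1/4$, and let $I_0$ and $I_0'$ consist of the non-exceptional sites of the two windows. Removing one site lowers $\mathcal P$ by at most 2, so at least $c_1t/2$ of it remains. Equation (A6) now gives

$$\mathbb E_qF\ge c_3t-o(t).$$

### 5. From $q$ to the Born distribution

One bit flip changes $F$ by at most 8, and $N=O(t)$. The coupling lemma for $q$ therefore shows that the mean of $F$ over uniform strings is at least $c_3t-o(t)$. By McDiarmid's inequality, $F\ge c_3t/2$ for a uniform string with probability $1-o(1)$.

The coupling lemma for $p$, with Markov's inequality, then gives $F\ge c_3t/4$ for a Born-distributed string with probability $1-o(1)$. Equation (A1) and $T\le2\alpha t$ yield Eq. (5). ∎

## Appendix B: Averaging transition matrices over random circuits

### 1. The error formula

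The open legs of $M$ are the $t$ wires of the cut site that follow layers $1,\dots,t$. Opening a wire traces out its lower end and feeds the identity into its upper end. Thus $\rho$ is the state of a circuit in which the cut site is completely depolarized after each layer, and

$$\|M\|_F^2=d^{\,t}q(\boldsymbol x).$$

We insert an independent Haar unitary on each open wire and absorb it into the adjacent gate of $L$. This leaves the circuit ensemble invariant. It maps $M$ to $MV$, where $V$ is a tensor product of $t$ Haar unitaries. For any matrix $X$,

$$\mathbb E_V|\mathrm{tr}(XV)|^2=d^{-t}\|X\|_F^2 .$$

The truncated matrix is $\Pi M$, where the projector $\Pi$ depends only on $MM^\dagger$ and is unaffected by $V$. Taking $X=M$, $(1-\Pi)M$ and $\Pi M$, we find

$$\mathbb E_V\,p=q,\qquad\mathbb E_V|\psi-\psi_\chi|^2=q\,\varepsilon_\chi,\qquad\mathbb E_V|\psi_\chi|^2=q\,(1-\varepsilon_\chi).$$

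Since $q$ and $\varepsilon_\chi$ do not depend on $V$, this proves Eq. (7) and the equality in Eq. (8).

All strings $\boldsymbol x$ are equivalent in the ensemble. Two applications of Cauchy–Schwarz then give

$$\mathbb E\sum_{\boldsymbol x}|\psi_\chi|^2\le\sqrt{\chi\mathcal Z},\qquad\mathcal Z=d^{2N}\,\mathbb E\Big[q^2\sum_kw_k^2\Big]. \tag{B1}$$

### 2. Domain walls

We may assume $N\omega^m\le2$, since otherwise the bound in Eq. (8) is trivial. Let $S_\Sigma$ swap two replicas on a set of sites $\Sigma$.

Averaging over a Haar gate preserves $\mathbb 1\otimes\mathbb 1$ and $S\otimes S$. It maps each of $S\otimes\mathbb 1$ and $\mathbb 1\otimes S$ to $\frac\omega2(\mathbb 1\otimes\mathbb 1+S\otimes S)$ [16]. Consequently

$$d^{2N}\,\mathbb E\,(|\phi_{\boldsymbol x}\rangle\langle\phi_{\boldsymbol x}|)^{\otimes2}=\sum_\Sigma f(\Sigma)S_\Sigma,\qquad f\ge0 .$$

Taking the trace gives $f(\emptyset)\le1$, and by symmetry $f(\mathrm{all})=f(\emptyset)$.

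We bound the other coefficients with the trajectory decomposition of Ref. [24]. First average over the last layer, including a single-site Haar unitary on any end site that it does not cover. This places domain walls, with equal weights, on any subset of the at most $N/2$ bonds of the next layer. In each of the remaining $s-1$ layers, every wall steps left or right with weight $\omega/2$. Walls disappear by annihilating in pairs or by leaving the chain.

Deleting the surviving trajectories from a history leaves a history that ends with no walls. The latter have total weight $f(\emptyset)+f(\mathrm{all})\le2$. The surviving trajectories from one starting bond have total weight at most $\omega^{s-1}$. Hence

$$\sum_{\Sigma\ne\emptyset,\,\mathrm{all}}f(\Sigma)\le2\big[(1+\omega^{s-1})^{N/2}-1\big]\le2N\omega^{s-1}. \tag{B2}$$

Now purify $\rho_L$ and $\rho_R$ by baths $E_L$ and $E_R$. By Result 1 and the independence of the earlier and later gates, $\mathcal Z$ is the sum over $\Sigma$ of $f(\Sigma)$ times the average purity of $\Sigma\cup E_L$. This purity is at most one. It equals $\mathrm{tr}\rho_L^2$ for $\Sigma=\emptyset$, and $\mathrm{tr}\rho_R^2$ for $\Sigma=\mathrm{all}$.

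The average of $\mathrm{tr}\rho_L^2$ involves a single wall, which starts next to the cut site and moves backward in time. If the cut site belongs to $A$, it is maximally mixed and only lowers the purity. A step onto the cut site meets a maximally mixed input, which contributes a factor $1/d\le\omega$, and the wall then waits for one layer.

Every layer, except possibly the first, therefore multiplies the total weight by at most $\omega$, until the wall leaves the chain. Leaving takes at least $\ell$ steps. So $\mathbb E\,\mathrm{tr}\rho_L^2\le\omega^m$, and the same holds for $\rho_R$. Together with Eq. (B2), this gives

$$\mathcal Z\le2\omega^m+2N\omega^m\le4N\omega^m .$$

Inserting this into Eq. (B1) completes the proof of Result 4. ∎

### 3. Other selection rules

Write $M=\sum_k\sigma_ku_kv_k^\dagger$, so that the amplitude is the sum of the contributions $\lambda_k=\sigma_kv_k^\dagger u_k$. The insertion of $V$ turns $v_k^\dagger u_k$ into $v_k^\dagger Vu_k$.

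The two-copy average of $Vu_k$ is a mixture of normalized projectors on products of symmetric and antisymmetric subspaces. Each product has dimension at least $[d(d-1)/2]^t$. Thus $\mathbb E_V|v_k^\dagger Vu_k|^4\le[2/(d(d-1))]^t$.

For any rule that keeps $\chi$ contributions, Hölder's inequality gives $|\psi_\chi|^2\le\chi^{3/2}(\sum_k|\lambda_k|^4)^{1/2}$. Therefore

$$\mathbb E\sum_{\boldsymbol x}|\psi_\chi|^2\le\chi^{3/2}\left[\Big(\frac{2d}{d-1}\Big)^t\mathcal Z\right]^{1/2}.$$

For $d\ge5$ we have $2d\omega/(d-1)<1$. At $t=T/2\le\ell$, the right side is then exponentially small for all $\chi$ and $N$ polynomial in $T$.

### 4. The generalized Rényi-2 entropy

By Result 1, $\mathrm{tr}M^n=\mathrm{tr}(\Psi\Phi^\dagger)^n$. We use the following result of Ref. [25]. For each fixed $k$, the $k$-th moment operator of two brickwork layers contracts the complement of the Haar-invariant space by a factor below one, uniformly in $N$.

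As $t/N,s/N\to\infty$, this decay overcomes all factors $d^{O(kN)}$. Every fixed moment of $d^{N/2}\mathrm{tr}M$ and of $d^N\mathrm{tr}M^2$ can therefore be computed with independent Haar-random states $\Psi$ and $\Phi$. By homogeneity, we may further replace $\Phi$ by a complex Gaussian matrix with entries of variance $d^{-N}$.

Then $d^{N/2}\mathrm{tr}M$ is a standard complex Gaussian. In the Schmidt basis of $\Psi$, with coefficients $s_i$,

$$\mathrm{tr}M^2=\sum_{i,j}s_is_j\,\bar\Phi_{ij}\bar\Phi_{ji}.$$

Given $\Psi$, this is a sum of independent, circularly symmetric terms labelled by unordered pairs, with total variance $2d^{-2N}$. The higher cumulants of $d^N\mathrm{tr}M^2$ are bounded by constants times $\max_is_i$, which tends to zero in probability. Its moments thus converge to those of a complex Gaussian of variance 2.

Both variables converge in law to distributions without an atom at zero. Their logarithms are bounded in probability, and so is

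$$\mathrm{Re}\,S_2=2\log|d^{N/2}\mathrm{tr}M|-\log|d^N\mathrm{tr}M^2| .$$

Born sampling reweights the uniform law of $\boldsymbol x$ by $d^N|\mathrm{tr}M|^2$. This density has a bounded second moment, so the conclusion persists by Cauchy–Schwarz. This proves Result 5. ∎
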